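\documentclass{amsart}

\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\newtheorem{dfn}[lem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\oZ}{\overline{\mathcal{Z}}}
\newcommand{\hZ}{\widehat{\mathcal{Z}}}
\newcommand{\tZ}{\widetilde{\mathcal{Z}}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\pp}{\mathfrak{p}}

\begin{document}

\title[Surjectivity of twisted foldings]{Surjectivity of twisted foldings of root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
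Lanini and Zainoulline attached to a twisted quadratic folding of a finite root system a homomorphism of structure algebras. We prove that it is surjective with integral coefficients, for all parabolic types. This follows from a freeness theorem for nil-Hecke rings, which holds for infinite Coxeter groups as well. For a folding of any degree of a finite irreducible root system, we show that the homomorphism is surjective exactly when the weights of the folding are units.

As an application we compute the virtual Chow rings of $H_3$ and $H_4$. Both differ from the rings conjectured by Lanini and Zainoulline.
\end{abstract}

\maketitle

\section{Introduction}

Let $\tau=\frac12(1+\sqrt5)$, and let $\beta_1,\beta_2$ be unit vectors in the plane at an angle of $4\pi/5$. The linear map which sends the simple roots of $A_4$ to
\[
\beta_1,\quad \tau\beta_2,\quad \tau\beta_1,\quad \beta_2
\]
takes the twenty roots to the vertices of two concentric regular decagons. The smaller decagon is a root system of type $H_2$. Similar maps, due to Lusztig \cite{Lu83}, fold $D_6$ onto $H_3$ and $E_8$ onto $H_4$. Lanini and Zainoulline \cite{LZ} united these examples with the classical foldings by involutions of Dynkin diagrams under the name of twisted quadratic foldings.

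Their main theorem \cite[Theorem~6.2]{LZ} assigns to such a folding of $\Phi$ onto $\Phi'$, and to compatible sets of simple roots $\Theta$ and $\Theta'$, a homomorphism of structure algebras of moment graphs
\[
\iota^*\colon \ZZ_\Theta\longrightarrow \ZZ'_{\Theta'}.
\]
Its source is the equivariant Chow ring $CH_T(G/P_\Theta)$. It induces maps $\bar\iota^*$ and $\hat\iota^*$ of the augmented and the reduced structure algebras, which are the analogues of $CH(G/P_\Theta)$ and $CH(G)$. The construction inverts the discriminant of $\tau$. Surjectivity is obtained in \cite[Corollary~6.5, Remark~6.6]{LZ} when $|W_\Theta|$ is invertible and the Borel map of $\Phi'$ is onto, for instance in the rational case. For $E_8\to H_4$ at the torsion primes it is taken as a hypothesis.

In this paper we remove these assumptions. We allow infinite Coxeter groups, and foldings of any degree: any number of orthogonal simple roots $\alpha$ may be sent to multiples $\tau_\alpha\beta$ of one simple root $\beta$ (Definition~\ref{dfn:fold}). All algebras are taken over a ring $l\subset\R$ containing the weights $\tau_\alpha$. For the Lusztig foldings one can take $l=\Z[\tau]$.

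Our main result (Theorem~\ref{thm:main}) concerns quadratic foldings with invertible weights, which include all foldings of \cite{LZ}. Let $W'\subset W$ be the two Coxeter groups, let $S$ and $S'$ be the symmetric algebras of the root lattices, and let $X$ be a set of shortest representatives for $W'\backslash W$. Then the divided difference operators $\partial_x$ give an isomorphism
\[
S'\otimes_S\ZZ\;\stackrel{\simeq}\longrightarrow\;\bigoplus_{x\in X}\ZZ',\qquad z\mapsto\big(\iota^*(\partial_x\bullet z)\big)_{x\in X}.
\]
Thus $\iota^*$ is the projection onto one summand. We deduce that $\iota^*$, $\bar\iota^*$ and $\hat\iota^*$ are surjective whenever $W_\Theta$ is finite.

Next we turn to finite root systems and foldings of arbitrary degree (Theorem~\ref{thm:higher}). If the weights are invertible, then $\iota^*$ is again surjective for all $\Theta$. If $\Phi$ is irreducible, this condition is also necessary. Foldings of infinite groups of degree at least three remain open.

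In the last section we determine the reduced structure algebras, or virtual Chow rings, over $l=\Z[\tau]$ (Theorem~\ref{thm:chow}):
\begin{align*}
\hZ(H_3)&\simeq l[y_1,y_5]/(2y_1,\,2y_5,\,y_1^2,\,y_5^2),\\
\hZ(H_4)&\simeq l[y_5,y_6,y_{10},y_{15}]/(2y_5,\,\sqrt5\,y_6,\,3y_{10},\,2y_{15},\,y_5^4,\,y_6^5,\,y_{10}^3,\,y_{15}^2),
\end{align*}
where $\deg y_i=i$. The presentations conjectured at the end of \cite{LZ} have a generator of degree $3$ for $H_3$, and generators of degrees $3$ and $4$ for $H_4$. Both conjectures are therefore false.

Several earlier works are close to ours. Serizawa \cite{Se} determined when a Schubert class of $\Phi'$ is, up to a unit, the image of a single Schubert class, and listed the $\Theta$ for which this always happens. It fails already for the top class in the case $A_4\to H_2$. Lanini, Xiong and Zainoulline \cite{LXZ} showed that $\hZ$ is a Hopf algebra and computed it for $I_2(p)$, $p$ an odd prime. Proposition~\ref{prop:kac} combines their coproduct with the method of Kac \cite{Ka85}. The classical foldings come from spherical subgroups of minimal rank \cite{Re}, and Brion \cite{Br} related surjectivity of restriction maps to orbit closures of spherical subgroups. In those cases the surjectivity for $\Theta=\emptyset$ should be regarded as known. Our main theorem is an algebraic counterpart of the orbit stratification, and Lemma~\ref{lem:coset} imitates the moment map argument of Kirwan \cite{Ki}. Shortest coset representatives for non-parabolic subgroups were studied by Rains and Vazirani \cite{RV}. Foldings with weights go back to \cite{Lu83}; see also \cite{Dy,DT,EH}.

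\section{Root systems and structure algebras}

Let $l$ be a subring of $\R$. A \emph{root system over $l$} is given by a finite set $\Delta$ and numbers $\alpha^\vee(\gamma)\in l$ for $\alpha,\gamma\in\Delta$, with $\alpha^\vee(\alpha)=2$. For $\alpha\ne\gamma$ the numbers $\alpha^\vee(\gamma)$ and $\gamma^\vee(\alpha)$ are non-positive. Their product is either at least $4$, or equal to $4\cos^2(\pi/m)$ for an integer $m\ge2$. In the latter case we require the two numbers to be equal if $m=2$ or $m$ is odd.

Let $\Lambda$ be the free $l$-module on $\Delta$. We enlarge it to $V=\Lambda\oplus\bigoplus_{\alpha\in\Delta}l\omega_\alpha$, where $\alpha^\vee(\omega_\gamma)=\delta_{\alpha\gamma}$. The reflections $r_\alpha(v)=v-\alpha^\vee(v)\alpha$ generate a Coxeter group $W$, with unit $e$ and length function $\ell$. Each root in $\Phi=W\Delta$ is positive or negative, and $x\alpha>0$ if and only if $\ell(xr_\alpha)>\ell(x)$. Distinct positive roots are not proportional. If $\rho\in V\otimes\R$ is strictly dominant, i.e., $\alpha^\vee(\rho)>0$ for all $\alpha\in\Delta$, then
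\begin{equation}\label{eq:descent}
\alpha^\vee(x\rho)<0\iff \ell(r_\alpha x)<\ell(x).
\end{equation}
For these facts see \cite[Ch.~4]{BB} and \cite{Do}.

Let $S=Sym_l(\Lambda)$, with augmentation ideal $\II$ and field of fractions $Q$. The \emph{nil-Hecke ring} $\DD$ is the subring of $Q\rtimes W$ generated by $S$ and the elements $\partial_\alpha=\alpha^{-1}(r_\alpha-1)$, $\alpha\in\Delta$. We recall its properties from \cite[\S4]{KK86}; see also \cite{Hi82,RZ,LXZ} for the non-crystallographic case. The $\partial_\alpha$ have square zero and satisfy the braid relations. The products $\partial_w$ along reduced words form a basis of the left $S$-module $\DD$, and for $x\in W$
\begin{equation}\label{eq:xi}
x=\sum_{w\le x}\xi^w_x\,\partial_w,\qquad \xi^w_x\in S_{\ell(w)},\qquad \xi^x_x=\prod_{\gamma>0,\;x^{-1}\gamma<0}\gamma .
\end{equation}

The \emph{structure algebra} $\ZZ$ consists of the families $(z_x)\in\prod_{x\in W}S$ of bounded degree such that $z_x-z_{r_\gamma x}\in\gamma S$ for all $x\in W$ and $\gamma\in\Phi$. The Schubert classes $\xi^w=(\xi^w_x)_x$ lie in $\ZZ$, because $\gamma^{-1}(r_\gamma-1)x\in\DD$. They form an $S$-basis. Indeed, each root belongs to a basis of $\Lambda$ and so is prime in $S$. Hence, if $x$ is a shortest element with $z_x\neq0$, then $\xi^x_x$ divides $z_x$, and we may subtract a multiple of $\xi^x$ from $z$. This process stops, since $\ell(x)\le\deg z$.

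Extending $x\mapsto z_x$ linearly over $Q$, we identify $\ZZ$ with the graded $S$-dual of $\DD$, where $\deg\partial_w=-\ell(w)$. The ring $\DD$ acts on $\ZZ$ by $(d\bullet z)(d_1)=z(d_1d)$. The operator $\partial_\alpha$ sends $\xi^w$ to $\xi^{wr_\alpha}$ if $wr_\alpha<w$, and to $0$ otherwise. It satisfies the Leibniz rule
\[
\partial_\alpha\bullet(az)=(\partial_\alpha\bullet a)z+(r_\alpha\bullet a)(\partial_\alpha\bullet z).
\]
The characteristic map $c\colon S\to\ZZ$ is $c(f)=f\bullet1=(x(f))_x$.

For $\Theta\subset\Delta$ let $\ZZ_\Theta\subset\ZZ$ be the subalgebra of families which are constant on the cosets $xW_\Theta$. It has the basis $\xi^u$, where $u$ runs through the set $W^\Theta$ of shortest coset representatives. As in \cite{LZ}, the \emph{augmented} and \emph{reduced} structure algebras are
\[
\oZ_\Theta=\ZZ_\Theta/\II\ZZ_\Theta,\qquad \hZ_\Theta=\oZ_\Theta/\big(c(\II^{W_\Theta})\big).
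\]
We omit $\Theta$ when it is empty. We have $\xi^{r_\alpha}_x=\omega_\alpha-x\omega_\alpha$, and the Chevalley formula in $\oZ$ reads
\begin{equation}\label{eq:chev}
\xi^{r_\alpha}\xi^w=\sum_{\gamma>0,\;\ell(wr_\gamma)=\ell(w)+1}\gamma^\vee(\omega_\alpha)\,\xi^{wr_\gamma}.
\end{equation}

We also need the following standard form of the Leray--Hirsch theorem.

\begin{lem}\label{lem:LH}
The products $\xi^u\xi^v$ with $u\in W^\Theta$, $v\in W_\Theta$ form an $S$-basis of $\ZZ$.
\end{lem}

\begin{proof}
The coefficient of $\xi^{u'v'}$ in $z$ is $(\partial_{u'}\partial_{v'}\bullet z)_e$, and $\partial_{v'}$ acts $\ZZ_\Theta$-linearly. So for $z=\xi^u\xi^v$ and $\ell(v')\ge\ell(v)$ this coefficient is $\delta_{uu'}\delta_{vv'}$. The transition matrix is therefore unitriangular.
\end{proof}

\section{Weighted foldings}

Consider two root systems $\Phi$ and $\Phi'$ over $l$. Objects attached to $\Phi'$ carry a prime, and its simple reflections are denoted by $s_\beta$.

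\begin{dfn}\label{dfn:fold}
A \emph{folding} of $\Phi$ onto $\Phi'$ consists of a surjection $\Delta\to\Delta'$, $\alpha\mapsto\bar\alpha$, and of positive \emph{weights} $\tau_\alpha\in l$. Each fibre $F_\beta$ must consist of pairwise orthogonal roots, and
\begin{equation}\label{eq:fold}
\sum_{\alpha\in F_\beta}\tau_\alpha\,\alpha^\vee(\gamma)=\tau_\gamma\,\beta^\vee(\bar\gamma)\qquad\text{for all }\beta\in\Delta',\ \gamma\in\Delta.
\end{equation}
The \emph{degree} is the largest size of a fibre. The folding is \emph{quadratic} if its degree is at most $2$.
\end{dfn}

It follows from \eqref{eq:fold} that the preimage of a subset $\Theta'\subset\Delta'$ folds onto $\Theta'$, and that each connected component of $\Delta$ folds onto a component of $\Delta'$. In the presence of a folding, $\Theta$ always denotes the preimage of $\Theta'$.

Define $\pi_\tau\colon V\to V'$ by $\alpha\mapsto\tau_\alpha\bar\alpha$ and $\omega_\alpha\mapsto\tau_\alpha\omega_{\bar\alpha}$. The induced map $S\to S'$ is denoted by the same symbol; it is onto if the weights are invertible. Put $R_\beta=\prod_{\alpha\in F_\beta}r_\alpha$. By \eqref{eq:fold},
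\begin{equation}\label{eq:equiv}
\beta^\vee\circ\pi_\tau=\sum_{\alpha\in F_\beta}\tau_\alpha\alpha^\vee\qquad\text{and}\qquad \pi_\tau R_\beta=s_\beta\pi_\tau .
\end{equation}

\begin{lem}\label{lem:embed}
The assignment $s_\beta\mapsto R_\beta$ identifies $W'$ with a subgroup of $W$. For $y\in W'\subset W$, the element $\pi_\tau(\xi^y_y)$ is a product of weights and of roots of $\Phi'$.
\end{lem}

\begin{proof}
By \eqref{eq:equiv} the group generated by the $R_\beta$ maps onto $W'$. An element $w$ of the kernel satisfies $\pi_\tau w=\pi_\tau$. Since the weights are positive, $w$ preserves the positive roots, so $w=e$.

Let $\gamma>0$ and $y^{-1}\gamma<0$. Write $y^{-1}$ as a product of elements $R_\beta$ and apply them to $\gamma$ one at a time. The only positive roots made negative by $R_\beta$ are those of $F_\beta$. Hence $\gamma=y_1\alpha$ with $y_1\in W'$ and $\alpha\in\Delta$, and $\pi_\tau(\gamma)=\tau_\alpha\,y_1\bar\alpha$.
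\end{proof}

\begin{ex}\label{ex:LZ}
A twisted folding in the sense of \cite[Definition~4.1]{LZ} is a quadratic folding. Its fibres are the pairs $\{\alpha,\mathcal T\alpha\}$ and the $\mathcal T$-invariant simple roots. In the split case all weights are $1$. In the non-split case they are $1$ and $\tau$, and $\tau$ is a unit because its norm is $-1$.

For instance, number $E_8$ so that $\alpha_1,\dots,\alpha_7$ is a path and $\alpha_8$ is joined to $\alpha_5$. Number $H_4$ as a path $\beta_1,\dots,\beta_4$ whose last edge has label $5$. The Lusztig folding over $\Z[\tau]$ has the fibres $\{\alpha_1,\alpha_7\}$, $\{\alpha_2,\alpha_6\}$, $\{\alpha_3,\alpha_5\}$, $\{\alpha_8,\alpha_4\}$, each with weights $1,\tau$.
\end{ex}

\begin{ex}
An automorphism of a generalized Cartan matrix whose orbits consist of pairwise orthogonal roots gives a folding over $\Z$ with all weights equal to $1$.
\end{ex}

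\begin{ex}\label{ex:plane}
Let $\Phi$ be finite and irreducible, with symmetric Cartan matrix and Coxeter number $h\ge3$. The bipartition of $\Delta$ and the Perron--Frobenius eigenvector give a folding onto $I_2(h)$. Put $[j]=\sin(j\pi/h)/\sin(\pi/h)$.

For $H_4\to I_2(30)$ the weights are $1$, $[2]$, $[3]$, $[4]/\tau$. They are units of $\Z[2\cos\frac\pi{30}]$, since $1-\zeta$ is a unit for a root of unity $\zeta$ of order $10$, $15$ or $30$. For $H_3\to I_2(10)$ the weights are $1$, $[2]$, $\tau$, where $[2]^2=\sqrt5\,\tau$. They are units of $\Z[2\cos\frac\pi{10},\frac15]$.
\end{ex}

Our main tool is the free left $S'$-module
\[
\BB=S'\otimes_S\DD,\qquad\text{with basis } b_w=1\otimes\partial_w,\quad w\in W.
\]
The group $W'$ acts on it by $y(f\otimes d)=y(f)\otimes yd$. Expanding $R_\beta=\prod_{\alpha\in F_\beta}(1+\alpha\partial_\alpha)$ gives
\begin{equation}\label{eq:action}
s_\beta(1\otimes d)=\sum_{A\subset F_\beta}\Big(\prod_{\alpha\in A}\tau_\alpha\beta\Big)\otimes\Big(\prod_{\alpha\in A}\partial_\alpha\Big)d .
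\end{equation}
Hence $(s_\beta-1)\BB\subset\beta\BB$, and $\BB$ is a graded $\DD'$-submodule of the $Q'\rtimes W'$-module $Q'\otimes_{S'}\BB$. The graded $S'$-dual of $\BB$ is $S'\otimes_S\ZZ$, with the pairing $\langle z,f\otimes d\rangle=f\,\pi_\tau(z(d))$.

For $z\in\ZZ$ put $\iota^*(z)=(\pi_\tau(z_y))_{y\in W'}$. Then
\begin{equation}\label{eq:pair}
\langle z,\,d'(1\otimes d)\rangle=\iota^*(d\bullet z)(d'),\qquad d\in\DD,\ d'\in\DD'.
\end{equation}
Indeed, this holds for $d'\in W'$ by definition, and both sides are $Q'$-linear in $d'$. In particular $\iota^*(z)$ maps $\DD'$ to $S'$, so $\iota^*(z)\in\ZZ'$. We obtain ring homomorphisms
\[
\iota^*\colon\ZZ_\Theta\to\ZZ'_{\Theta'},\qquad \bar\iota^*\colon\oZ_\Theta\to\oZ{}'_{\Theta'},\qquad \hat\iota^*\colon\hZ_\Theta\to\hZ{}'_{\Theta'},
\]
which satisfy $\iota^*c=c'\pi_\tau$ and $\iota^*(\xi^{r_\alpha})=\tau_\alpha\,\xi'^{\,s_{\bar\alpha}}$. In Example~\ref{ex:LZ} they are the maps of \cite{LZ}, extended $l$-linearly. By \eqref{eq:pair},
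\begin{equation}\label{eq:transfer}
d'(1\otimes d_1)=1\otimes d_2\quad\Longrightarrow\quad d'\bullet\iota^*(d_1\bullet z)=\iota^*(d_2\bullet z).
\end{equation}
If the weights are invertible, every element of $\BB$ has the form $1\otimes d$. Taking $d_1=1$, we get the following

\begin{lem}\label{lem:stable}
If the weights are invertible, then $\iota^*(\ZZ)$ is a $\DD'$-stable subalgebra of $\ZZ'$ which contains all elements of degree $1$.
\end{lem}

\section{Quadratic foldings and nil-Hecke rings}

In this section the folding is quadratic and its weights are invertible. The group $W$ may be infinite. By a \emph{move} we mean a step $x\mapsto s_\beta x$, where $x\in W$, $\beta\in\Delta'$ and $\ell(s_\beta x)\le\ell(x)$.

\begin{lem}\label{lem:coset}
Each coset $W'x$ contains an element which can be reached from every element of that coset by a sequence of moves.
\end{lem}

\begin{proof}
Let $\rho=\sum\rho_\alpha\omega_\alpha$ with real $\rho_\alpha>0$, and put
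\[
\mu_\beta(x)=\beta^\vee(\pi_\tau(x\rho))=\sum_{\alpha\in F_\beta}\tau_\alpha\,\alpha^\vee(x\rho).
\]
This is the value at $\rho$ of a nonzero linear combination of simple coroots. As $W$ is countable, we can choose $\rho$ so that $\mu_\beta(x)\ne0$ for all $\beta$ and $x$.

Suppose $\mu_\beta(x)<0$. By \eqref{eq:descent}, some $r_\alpha$ with $\alpha\in F_\beta$ shortens $x$. Since $|F_\beta|\le2$, the step $x\mapsto s_\beta x$ is a move. It adds a positive multiple of $\beta$ to $\pi_\tau(x\rho)$, so a sequence of such steps never visits an element twice. There are only finitely many elements of length at most $\ell(x)$. We therefore arrive at some $x_0\in W'x$ for which $\pi_\tau(x_0\rho)$ is strictly dominant. By \eqref{eq:descent} applied to $W'$, the coset contains only one such element.
\end{proof}

Choose an element of minimal length in each coset $W'x$, in any way. Let $X$ be the set of these elements.

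\begin{prop}\label{prop:free}
The left $\DD'$-module $\BB$ is free with basis $b_x$, $x\in X$.
\end{prop}

\begin{proof}
Let $\BB_n$ be the $\DD'$-span of the $b_w$ with $\ell(w)<n$. Consider a move $x\mapsto s_\beta x$ with $\ell(x)=n$, and let $w$ be the shortest element of $W_{F_\beta}x$. Then $w\ne x$. If $F_\beta=\{\alpha\}$, then \eqref{eq:action} gives $\partial'_\beta b_w=\tau_\alpha b_x$. If $F_\beta=\{\alpha_1,\alpha_2\}$, with reflections $r_i$ and weights $\tau_i$, it gives
\begin{align*}
\partial'_\beta\,b_{r_1w}&=\tau_2\,b_{r_1r_2w},\\
\partial'_\beta\,b_w&=\tau_1b_{r_1w}+\tau_2b_{r_2w}+\tau_1\tau_2\beta\,b_{r_1r_2w}=\tau_1\,s_\beta b_{r_1w}+\tau_2\,b_{r_2w}.
\end{align*}
Thus $b_x\in\BB_n$ if the move decreases the length. If it preserves the length, then $\{x,s_\beta x\}=\{r_1w,r_2w\}$, and $\DD'b_x+\BB_n=\DD'b_{s_\beta x}+\BB_n$.

Now let $\ell(x)=n$, and let $x_1\in X$ represent $W'x$. Join $x$ and $x_1$ by moves to the element given by Lemma~\ref{lem:coset}. The moves from $x_1$ preserve the length. If one of the moves from $x$ decreases it, then $b_x\in\BB_n$. Otherwise $b_x\in\DD'b_{x_1}+\BB_n$. By induction on $n$, the $b_x$ with $x\in X$ span $\BB$.

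No root lies in the kernel of $\pi_\tau$. So by \eqref{eq:xi} the elements $1\otimes w$, $w\in W$, form a $Q'$-basis of $Q'\otimes_{S'}\BB$. Hence this module is free over $Q'\rtimes W'$ on the $1\otimes x$, $x\in X$. For $x\in X$, the element $b_x$ is a nonzero $Q'$-multiple of $1\otimes x$ plus a combination of elements $1\otimes w$ with $\ell(w)<\ell(x)$. These $w$ lie in cosets with shorter representatives. This triangularity proves linear independence.
\end{proof}

We can now prove our main result.

\begin{thm}\label{thm:main}
Consider a quadratic folding with invertible weights.
\begin{itemize}
\item[(1)] The map $z\mapsto(\iota^*(\partial_x\bullet z))_{x\in X}$ induces an isomorphism of $S'$-modules
\[
S'\otimes_S\ZZ\;\simeq\;\bigoplus_{x\in X}\ZZ'.
\]
\item[(2)] If $W_\Theta$ is finite, then $\iota^*\colon\ZZ_\Theta\to\ZZ'_{\Theta'}$ is surjective. Hence so are $\bar\iota^*$ and $\hat\iota^*$.
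\end{itemize}
\end{thm}

\begin{proof}
(1) By \eqref{eq:pair}, this map is the graded dual of the isomorphism $\bigoplus_{x\in X}\DD'b_x\to\BB$. The dual is a direct sum because $X$ has finitely many elements of each length.

(2) Let $u$ and $u'$ be the longest elements of $W_\Theta$ and $W'_{\Theta'}$. Apply Proposition~\ref{prop:free} to the folding of $\Theta$ onto $\Theta'$. Its module has two homogeneous bases over the symmetric algebra, $\{b_w\}$ and $\{\partial'_yb_x\}$. Its component of lowest degree is $l\,b_u$. Therefore
\[
\partial'_{u'}b_x=\varepsilon\,b_u
\]
for some $\varepsilon\in l^\times$ and some $x\in W_\Theta$ of minimal length in $W'_{\Theta'}x$. The same identity holds in $\BB$.

The element $x$ also has minimal length in $W'x$. Indeed, write $y\in W'$ as $y_1y_2$, where $y_2\in W'_{\Theta'}$ and $y_1$ maps $\Theta'$ to positive roots. Then $y_1$ maps $\Theta$ to positive roots, so $\ell(yx)=\ell(y_1)+\ell(y_2x)\ge\ell(x)$. We may thus assume $x\in X$.

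Since $\ZZ\to S'\otimes_S\ZZ$ is onto, (1) shows that $z\mapsto\iota^*(\partial_x\bullet z)$ maps $\ZZ$ onto $\ZZ'$. By \eqref{eq:transfer},
\[
\varepsilon\,\iota^*(\partial_u\bullet z)=\partial'_{u'}\bullet\iota^*(\partial_x\bullet z).
\]
It remains to note that $\partial_u\bullet\ZZ=\ZZ_\Theta$ and $\partial'_{u'}\bullet\ZZ'=\ZZ'_{\Theta'}$, as one sees on Schubert classes.
\end{proof}

\begin{ex}
For the folding $E_8\to H_4$ the set $X$ has $48384$ elements. The map
\[
CH_T(E_8/P_{D_6})\otimes\Z[\tau]\longrightarrow\ZZ(H_4/P_{H_3};\Z[\tau])
\]
considered in \cite[Example~6.3]{LZ} is surjective, with no prime inverted.
\end{ex}

\begin{rem}
One may replace $\Lambda$ and $\Lambda'$ by larger lattices, provided that $\pi_\tau$ stays surjective and that every root is still part of a basis. The Schubert classes remain bases of the structure algebras, so the theorem follows by base change.
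\end{rem}

\section{Generators of structure algebras}

From now on all Coxeter groups are finite. Let $\pp$ be a maximal ideal of $l$, and let $\F$ be an algebraic closure of $l/\pp$, of characteristic $p\ge0$. A subscript $\F$ denotes base change. All roots are nonzero in $S_\F$. So by \eqref{eq:xi} the algebra $\ZZ_\F$ embeds in $\prod_WS_\F$ and separates the points of $W$.

By a \emph{generator} of a graded algebra we mean a member of a minimal homogeneous generating set. In each degree $\ge2$ the algebras $\ZZ_\F$, $\oZ_\F$ and $\hZ_\F$ have the same number of generators. We write $P(-)$ for the Hilbert series. If $d_i$ are the degrees of $W$, then $P(\oZ_\F)=\prod_i(1-q^{d_i})/(1-q)$.

For Weyl groups the next statement is due to Kac \cite{Ka85}.

\begin{prop}\label{prop:kac}
Let $C$ be the image of $c\colon S_\F\to\oZ_\F$. Then $P(\oZ_\F)=P(C)P(\hZ_\F)$. If $p=0$, then $\hZ_\F=\F$. If $p>0$, then
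\[
\hZ_\F\simeq\bigotimes_j\F[y_j]/(y_j^{p^{a_j}}),\qquad a_j\ge1,
\]
where the $y_j$ are homogeneous and each $p^{a_j}\deg y_j$ divides one of the $d_i$.
\end{prop}

\begin{proof}
Let $M_j\subset\oZ_\F$ be the $C$-submodule generated by the elements of degree at most $j$. Both $C$ and $M_j$ are $\DD$-stable. Let $z_1,\dots,z_m$ lift a basis of the degree $j$ part of $\hZ_\F$. The map
\[
C^m\to M_j/M_{j-1},\qquad (a_i)\mapsto\sum a_iz_i,
\]
is onto. It commutes with the $\partial_\alpha$ by the Leibniz rule. If its kernel were nonzero, then applying a suitable $\partial_w$ to a homogeneous element would give a nonzero element of $\F^m$ in the kernel. This contradicts the choice of the $z_i$, and the first assertion follows.

Next we recall the coproduct of \cite{LXZ}. Form $\ZZ\otimes_S\ZZ$, with $S$ acting on the first factor through $c$. By \eqref{eq:xi} this ring embeds in $\prod_{W\times W}S$ via $z\otimes z'\mapsto(z_x\,x(z'_y))_{x,y}$. Also by \eqref{eq:xi},
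\[
\xi^w_{xy}=\sum_{uv=w,\ \ell(u)+\ell(v)=\ell(w)}\xi^u_x\,x(\xi^v_y).
\]
So $z\mapsto(z_{xy})_{x,y}$ is a ring homomorphism $\ZZ\to\ZZ\otimes_S\ZZ$ with $\xi^w\mapsto\sum\xi^u\otimes\xi^v$. It sends $f\in S$ to $f\otimes1$, and $c(f)$ to $1\otimes c(f)$. It therefore makes $\hZ_\F$ a finite-dimensional connected graded commutative Hopf algebra.

By Borel's theorem \cite[Theorem~7.11]{MM}, applied after doubling the degrees, such an algebra is trivial if $p=0$, and is a tensor product as stated if $p>0$. A root of unity of order $p^{a_j}\deg y_j$ is then a zero of $P(\hZ_\F)$, hence of $P(\oZ_\F)$. So its order divides some $d_i$.
\end{proof}

We will use the following fact twice. A matrix of finite order over $l$ which is unipotent modulo $\pp$ has $p$-power order (order $1$ if $p=0$). Indeed, suppose that a power $g$ of it has order $N\neq0$ in $\F$. Then $1+g+\dots+g^{N-1}$ has nonzero determinant and annihilates $g-1$, so $g=1$.

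\begin{lem}\label{lem:dihedral}
Let $W=\langle s,t\rangle$ be of type $I_2(h)$, and suppose that $\ZZ_\F$ is not generated in degree $1$. Then $h=pn$ with $n\ge2$. Put $g=(st)^n$.
\begin{itemize}
\item[(1)] We have $z_g=z_e$ for all $z\in\ZZ_\F$ of degree less than $n$, and $\ZZ_\F$ has a generator of degree $n$.
\item[(2)] Let $A\subsetneq\ZZ_\F$ be a graded $\DD$-stable subalgebra containing all elements of degree $1$. Then $z_g=z_e$ for all $z\in A$ of degree at most $n$.
\end{itemize}
\end{lem}

\begin{proof}
For $0<j<h$ let $\xi_{s,j}$ and $\xi_{t,j}$ be the Schubert classes of the elements of length $j$ ending in $s$ and in $t$.

Take $A$ as in (2), and let $d$ be the least degree in which it differs from $\ZZ_\F$. Then $\ZZ_\F$ has a generator of degree $d\ge2$, so $p>0$ and $pd$ divides $h$ by Proposition~\ref{prop:kac}. Let $\bar A$ be the image of $A$ in $\oZ_\F$. Its component $\bar A_d$ is a proper subspace of the plane spanned by $\xi_{s,d}$ and $\xi_{t,d}$.

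By \eqref{eq:chev}, the product $\xi^s\xi_{t,d-1}$ contains $\xi_{s,d}$ with coefficient $1$, and $\xi^t\xi_{s,d-1}$ contains $\xi_{t,d}$ with coefficient $1$. So $\bar A_d$ is a line spanned by either product, and it contains neither $\xi_{s,d}$ nor $\xi_{t,d}$. Applying $\partial_s$ and $\partial_t$, we see that $\bar A_{d+1}=0$, and then that $\bar A_j=0$ for all $j>d$. Thus each homogeneous element of $A$ of degree at least $d$ is a sum of products of elements of $\ZZ_\F$ of smaller degree. As $n\ge d$, assertion (2) follows from (1).

To prove (1), take for $A$ the subalgebra generated in degree $1$. In $\oZ_\F$ the product $\xi^s\xi_{s,d-1}$ equals $\gamma^\vee(\omega_s)\,\xi_{s,d}$, where $r_\gamma=(st)^{d-1}s$. It lies in $\bar A_d$, so it is zero. Hence $r_\gamma$ fixes $\omega_s\in V_\F$, and so does $g_0=r_\gamma t=(st)^d$. By symmetry $g_0$ fixes $\omega_t$. Since $V=V^W+l\omega_s+l\omega_t$, the element $g_0$ acts trivially on $V_\F$. Its order $h/d$ is therefore a power of $p$, and $n=dp^a$ with $a\ge0$.

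Elements of degree $1$, and hence all elements of degree less than $d$, take equal values at $e$ and $g_0$. By \eqref{eq:xi} this means that $g_0-1\in\II^d\DD_\F$. Since $g_0$ commutes with $S_\F$, we obtain
\[
g-1=(g_0-1)^{p^a}\in\II^n\DD_\F.
\]
So $\xi^w_g=0$ for $0<\ell(w)<n$, which is the first claim of (1). Finally, $\ZZ_\F$ separates $e$ from $g$, and it is generated in degrees at most $n$ by Proposition~\ref{prop:kac}. So it has a generator of degree $n$.
\end{proof}

\begin{cor}\label{cor:dihedral}
If $W$ is of type $I_2(pn)$, where $n\ge3$ is prime to $p>0$, then $\hZ_\F$ has a generator of degree $n$.
\end{cor}

\begin{proof}
On $V$ the element $st$ is annihilated by $(T-1)(T-\zeta)(T-\zeta^{-1})$, where $\zeta$ is a root of unity of order $pn$. In $\F$ the roots of this polynomial are three distinct $n$-th roots of unity. So $(st)^n$ acts trivially on $V_\F$, and elements of degree $1$ do not separate it from $e$. Hence Lemma~\ref{lem:dihedral} applies.
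\end{proof}

\section{Foldings of higher degree}

\begin{lem}\label{lem:shape}
Consider a folding of a finite irreducible root system of rank at least $2$. Let $\{\beta,\beta'\}$ be an edge of $\Delta'$ with the largest label $m$. Then $F_\beta\cup F_{\beta'}$ is connected and has Coxeter number $m$. Every fibre is in weight-preserving bijection with $F_\beta$ or $F_{\beta'}$. If $|\Delta'|\ge3$, the folding is quadratic.
\end{lem}

\begin{proof}
Each component of the preimage of an edge folds onto that edge. By Lemma~\ref{lem:embed} its Coxeter number is the label of the edge. So over an edge with label $3$ all components have type $A_2$. They match the two fibres, and matched roots have equal weights by \eqref{eq:fold}.

The diagram $\Delta'$ is a tree, and all its edges other than $\{\beta,\beta'\}$ have label $3$. Hence $\Delta$ is obtained by attaching a tree to each vertex of $F_\beta\cup F_{\beta'}$. This gives the first two assertions. If $|\Delta'|\ge3$, then $m\le5$. So $F_\beta\cup F_{\beta'}$ has type $A_2$, $A_3$, $B_2$, $A_4$ or $H_2$, and its two parts have at most two elements each.
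\end{proof}

\begin{thm}\label{thm:higher}
Consider a folding of any degree of a finite root system $\Phi$.
\begin{itemize}
\item[(1)] If the weights are invertible, then $\iota^*\colon\ZZ_\Theta\to\ZZ'_{\Theta'}$ is surjective for all $\Theta'$.
\item[(2)] If $\Phi$ is irreducible and $\iota^*\colon\ZZ\to\ZZ'$ is surjective, then the weights are invertible.
\end{itemize}
\end{thm}

\begin{proof}
(1) The algebra $\ZZ'_{\Theta'}$ is generated by the structure algebras of the components of $\Delta'$, and each such component is the folding of a component of $\Delta$. So we may assume that $\Phi$ is irreducible. By Lemma~\ref{lem:shape} and Theorem~\ref{thm:main}, we may also assume that $\Phi'$ has type $I_2(h)$, where $h$ is the Coxeter number of $W$. Recall that $h$ is the largest degree of $W$.

First let $\Theta'=\emptyset$. The cokernel of $\iota^*$ is finitely generated in each degree. So it suffices to show that $A=\iota^*(\ZZ_\F)$ equals $\ZZ'_\F$ for every $\pp$. Suppose not. By Lemmas~\ref{lem:stable} and~\ref{lem:dihedral}, we have $h=pn$, and all elements of $A$ of degree at most $n$ take equal values at $e$ and at $g=(st)^n\ne e$. By Proposition~\ref{prop:kac}, the algebra $\ZZ_\F$ is generated in degrees at most $h/p=n$. So all elements of $A$ take equal values at $e$ and $g$. But $\iota^*(\xi^g)$ vanishes at $e$, and it does not vanish at $g$ by Lemma~\ref{lem:embed}. This is a contradiction.

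Next let $\Theta'=\{\beta\}$, and put $\eta=\xi'^{\,s_\beta}$. By Lemma~\ref{lem:LH}, the algebra $\ZZ$ is generated over $\ZZ_\Theta$ by the classes $\xi=\xi^{r_\alpha}$, $\alpha\in F_\beta$. Each of them maps to a unit multiple of $\eta$. Each satisfies a monic quadratic equation over $\ZZ_\Theta$, because the sum and the product of $\xi$ and $r_\alpha\bullet\xi$ lie in $\ZZ_\Theta$. Therefore
\[
\ZZ'=\iota^*(\ZZ)=\iota^*(\ZZ_\Theta)+\iota^*(\ZZ_\Theta)\,\eta.
\]
On the other hand $\ZZ'=\ZZ'_{\Theta'}\oplus\ZZ'_{\Theta'}\,\eta$. Hence $\iota^*(\ZZ_\Theta)=\ZZ'_{\Theta'}$. Finally, for $\Theta'=\Delta'$ the map is $S\to S'$.

(2) The case of rank one is clear. Otherwise take $\beta,\beta'$ and $m$ as in Lemma~\ref{lem:shape}, with reflections $s,t$, and fix $\pp$. Let $\Delta_1$ be the set of $\alpha\in F_\beta\cup F_{\beta'}$ with $\tau_\alpha\notin\pp$. By that lemma it suffices to show that $\Delta_1=F_\beta\cup F_{\beta'}$.

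Let $R$ and $R'$ be the products of the reflections in the roots of $F_\beta\cap\Delta_1$ and of $F_{\beta'}\cap\Delta_1$. Modulo $\pp$ we have $\pi_\tau R=s\pi_\tau$, and $s(1\otimes d)=1\otimes Rd$ by \eqref{eq:action}. The same holds for $t$ and $R'$. Hence
\[
1\otimes(st)^j=1\otimes(RR')^j\quad\text{in }\BB_\F,\qquad j\ge0.
\]
Since $\iota^*$ is onto and $\ZZ'_\F$ separates points, the left side equals $1\otimes1$ only if $(st)^j=e$. For $x\in\langle R,R'\rangle$, the proof of Lemma~\ref{lem:embed} shows that $\pi_\tau(\xi^x_x)\ne0$ in $S'_\F$. So the right side equals $1\otimes1$ only if $(RR')^j=e$. Thus $RR'$ has order $m$. In other words, $m$ is the least common multiple of the Coxeter numbers $h_i$ of the components of $\Delta_1$.

If $\alpha$ lies in the $i$-th component, then $(st)^{h_i}$ fixes the nonzero vector $\pi_\tau(\alpha)$ of the plane $\F\beta\oplus\F\beta'$. Having determinant $1$, it is unipotent on this plane. So its order $m/h_i$ is a power of $p$, or is $1$ if $p=0$. It follows that $h_i=m$ for some $i$. A proper connected subdiagram of $F_\beta\cup F_{\beta'}$ has Coxeter number less than $m$. Hence $\Delta_1=F_\beta\cup F_{\beta'}$.
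\end{proof}

\begin{rem}
We do not know whether (1) holds for infinite $W$ and $\Theta=\emptyset$ when the folding is not a composite of quadratic foldings with invertible weights.
\end{rem}

\section{Virtual Chow rings}

Let $l=\Z[\tau]$, where $\tau$ is the golden section. The only primes of $l$ above $2$, $3$ and $5$ are $2$, $3$ and $\sqrt5$. The degrees of $H_2$, $H_3$ and $H_4$ are $(2,5)$, $(2,6,10)$ and $(2,12,20,30)$. Over $\Z$ we have $\hZ(E_8)=CH(E_8)$. By \cite[Theorem~1.1]{KN} this ring is
\begin{equation}\label{eq:E8}
\frac{\Z[x_3,x_4,x_5,x_6,x_9,x_{10},x_{15}]}{(2x_3,3x_4,2x_5,5x_6,2x_9,3x_{10},2x_{15},\,x_3^8,x_4^3,x_5^4,x_6^5,x_9^2,x_{10}^3,x_{15}^2)},
\end{equation}
where $\deg x_i=i$.

The degree one part of $\hZ$ is the cokernel of the Cartan matrix. For $H_2$, $H_3$ and $H_4$ the determinants are $\sqrt5\,\tau^{-1}$, $2\tau^{-2}$ and $\tau^{-4}$. So these cokernels are $l/\sqrt5$, $l/2$ and $0$. Let $\tZ$ be the quotient of $\hZ$ by the ideal generated by the elements of degree one. Thus $\tZ(H_4)=\hZ(H_4)$.

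\begin{lem}\label{lem:low}
There are surjections $\tZ(H_4)\to\tZ(H_3)\to\tZ(H_2)=l$ which are bijective in degrees at most $4$.
\end{lem}

\begin{proof}
Number $H_4$ as in Example~\ref{ex:LZ}. Deleting the vertices $1,2,3$ in turn gives the chain $H_4\supset H_3\supset H_2\supset A_1$. At each step, restriction to $W_\Theta$ induces a surjection of the algebras $\tZ$. By Lemma~\ref{lem:LH} its kernel is generated by the $\xi^u$ with $e\ne u\in W^\Theta$.

In the three cases, the elements of $W^\Theta$ of length at most $4$ are the final segments of the words
\[
s_4s_3s_2s_1,\qquad s_3s_4s_3s_2,\qquad s_4s_3s_4s_3.
\]
In the last case there are no other elements. The successive coefficients in \eqref{eq:chev} along these chains are $(1,1,1,\tau)$, $(1,1,\tau,\tau)$ and $(1,\tau,\tau,1)$. They are units. So each of these $\xi^u$ is a unit multiple of a power of a class of degree one, and it vanishes in $\tZ$. Finally, $\tZ(A_1)=l$.
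\end{proof}

\begin{thm}\label{thm:chow}
Over $l=\Z[\tau]$ there are isomorphisms
\begin{align*}
\hZ(H_3)&\simeq l[y_1,y_5]/(2y_1,\,2y_5,\,y_1^2,\,y_5^2),\\
\hZ(H_4)&\simeq l[y_5,y_6,y_{10},y_{15}]/(2y_5,\,\sqrt5\,y_6,\,3y_{10},\,2y_{15},\,y_5^4,\,y_6^5,\,y_{10}^3,\,y_{15}^2).
\end{align*}
The map $\hat\iota^*\colon CH(E_8)\otimes l\to\hZ(H_4)$ is onto, with kernel $(x_3,\,x_4,\,x_9,\,\sqrt5\,x_6)$.
\end{thm}

\begin{proof}
\emph{Relations for $H_4$.} By Theorem~\ref{thm:main} the elements $y_i=\hat\iota^*(x_i)$ generate $\hZ(H_4)$. By Lemma~\ref{lem:low} we have $y_3=y_4=0$. If $y_9\ne0$, it is a generator modulo $2$. This contradicts Proposition~\ref{prop:kac}, because $18$ divides no degree of $H_4$.

We show that $\sqrt5\,y_6=0$. Since $5y_6=0$, we may localize at $5$. Lift $x_6$ to $\tilde x\in\oZ(E_8)$, with coefficients in $\Z_{(5)}$. By \eqref{eq:E8}, the characteristic map is onto in degrees at most $5$, and $5\tilde x=c(f)$ for some $f\in S_6$.

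Let $\varpi_\alpha$ be the basis of the root lattice dual to the simple coroots. Such a basis exists for $E_8$ and for $H_4$. The tensor $\sum_\alpha\alpha\otimes\varpi_\alpha$ is symmetric, nondegenerate and invariant. So the polynomials
\[
f_2=\sum_{\alpha\in\Delta}\alpha\,\varpi_\alpha,\qquad f_6=\sum_{\alpha\in\Delta}\alpha\,\varpi_\alpha^5
\]
are invariant modulo $5$, and they lie in the kernel $K$ of $c\colon S/5\to\oZ(E_8)/5$. In suitable coordinates over $\F_5$ they are $\sum a_iv_i^2$ and $\sum a_iv_i^6$, with all $a_i\ne0$. The latter defines a smooth hypersurface, so it is not divisible by $f_2$.

The first two degrees of $E_8$ are $2$ and $8$, so the degree $6$ part of $\oZ(E_8)$ has rank $\operatorname{rk}S_6-\operatorname{rk}S_4$. Modulo $5$ the image of $c$ has codimension one there, by \eqref{eq:E8}. Hence $\dim K_6=\operatorname{rk}S_4+1$, and $K_6$ is spanned by $f_6$ and the multiples of $f_2$. Thus $f\in(f_2,f_6,5)$.

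By \eqref{eq:equiv} we have $\pi_\tau(\varpi_\alpha)=\tau_\alpha\varpi_{\bar\alpha}$. So $\pi_\tau(f_2)$ and $\pi_\tau(f_6)$ are divisible by $1+\tau^2$ and $1+\tau^6$, hence by $\sqrt5$. It follows that $5\,\bar\iota^*(\tilde x)=\sqrt5\,c'(f')$ for some $f'\in S'_6$. As $\oZ(H_4)$ is torsion-free, we obtain $\sqrt5\,y_6=0$.

\emph{Completeness of the relations.} We now know that $\hZ(H_4)$ is a quotient of the stated ring. The positive degree part of that ring is a direct sum of vector spaces over $l/2$, $l/3$ and $l/\sqrt5$, of dimensions $7$, $2$ and $4$. So it suffices to show that $\hZ(H_4)_\F$ has dimension at least $8$, $3$, $5$ for $p=2$, $3$, $5$ respectively.

Apply Theorem~\ref{thm:main} and Corollary~\ref{cor:dihedral} to the two foldings of Example~\ref{ex:plane}. We find that $\hZ(H_4)_\F$ has a generator of degree $30/p$ for $p=2,3,5$. For $p=2$ we also find that $\hZ(H_3)_\F$ has a generator of degree $5$, and then so does $\hZ(H_4)_\F$ by Lemma~\ref{lem:low}. In view of Proposition~\ref{prop:kac}, it only remains to prove that $y_5^2\ne0$ for $p=2$.

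Suppose $y_5^2=0$. Write $C=S'_\F/J$ for the image of the characteristic map of $H_4$. Proposition~\ref{prop:kac} gives
\[
P(C)\equiv\frac{1-q^2}{(1-q)^4(1+q^5)}\equiv\frac{(1-q^2)(1-q^5)}{(1-q)^4}+q^{10}\pmod{q^{11}}.
\]
The ideal $J$ contains the invariant quadric $\sum\varpi_i^2-\varpi_1\varpi_2-\varpi_2\varpi_3-\tau\varpi_3\varpi_4$. Its Hessian is the Cartan matrix, which is invertible, so this quadric is irreducible over $\F$. The coefficient of $q^5$ shows that $J$ contains a quintic not divisible by it. These two elements form a regular sequence. Hence $P(C)$ is bounded coefficientwise by $(1-q^2)(1-q^5)/(1-q)^4$. This is a contradiction in degree $10$.

\emph{The case of $H_3$.} The algebra $\hZ(H_3)_\F$ has one generator of degree $1$ if $p=2$, and none otherwise. By Lemma~\ref{lem:low} its other generators have degree at least $5$. By Proposition~\ref{prop:kac} they can occur only for $p=2$ and in degree $5$, and all exponents $p^{a_j}$ equal $2$. We have found one generator of degree $5$. There is only one, since the degree $5$ part of $\tZ(H_3)$ is a quotient of the degree $5$ part of $\hZ(H_4)$, which is $l/2$.

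So $\hZ(H_3)_\F$ is $\F[y_1,y_5]/(y_1^2,y_5^2)$ for $p=2$, and is $\F$ otherwise. By Nakayama's lemma, $\hZ(H_3)$ is concentrated in degrees $0,1,5,6$ and is generated in degrees $1$ and $5$. Its degree $1$ part is $l/2$. Since its degree $4$ part vanishes, its degree $5$ part agrees with that of $\tZ(H_3)$, and is $l/2$ as well. Thus the positive degree part is killed by $2$, and the presentation follows.
\end{proof}

\begin{rem}
Lemma~\ref{lem:low} and Proposition~\ref{prop:kac} also give $\hZ(H_2)\simeq l[y_1]/(\sqrt5\,y_1,y_1^5)$, a case already treated in \cite{LXZ}. This ring becomes trivial after inverting $5$, as predicted in \cite{LZ}.
\end{rem}

\begin{rem}
The extension of scalars to $l$ in the source of $\iota^*$ cannot be dropped, even in positive degrees. Indeed, $CH^5(E_8)$ has two elements, while the degree $5$ part of $\hZ(H_4)$ has four.
\end{rem}

\end{document}
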